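\documentclass[prd,twocolumn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Multiple dijet production as a centrality trigger for $pp$ collisions
with gluon hot spots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show how hard dijets can select $pp$ collisions with impact parameters far
below the proton radius when the gluons are clustered in hot spots. Counting
dijets does not achieve this. In the Gaussian three--hot--spot model fitted to
HERA data, $\av{b^2}$ is $0.52\,\text{fm}^2$ for one dijet,
$0.41\,\text{fm}^2$ for two, and returns to $0.46\,\text{fm}^2$ for very many.
We prove that no inclusive $N$--dijet sample falls below $0.18\,\text{fm}^2$.
We then construct two event weights which cancel exactly the contributions
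responsible for this limit. The first is a squared determinant. It needs no
knowledge of the law of the fluctuations, is non--negative on every gluon
configuration, and reaches $0.009\,\text{fm}^2$. The second needs one measurable
parameter and gives $0.14\,\text{fm}^2$ with two dijets and
$0.018\,\text{fm}^2$ with three. Both require that the $x$--dependence of the
gluon density vary between hot spots, and both need large event samples.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec_introduction}
The impact parameter $b$ of a $pp$ collision controls much of its final state,
but it cannot be observed. Frankfurt, Strikman and Weiss (FSW) pointed out that
a hard process restricts it \cite{FSW}. Hard gluons occupy a smaller transverse
area than the soft partons which build up the inelastic cross section. At the
LHC a dijet therefore lowers $\av{b^2}$ from $2.7$ to $0.67\,\text{fm}^2$.
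For uncorrelated gluons a second dijet squares the $b$--distribution $P_2(b)$
and gives $0.26\,\text{fm}^2$. This narrowing had been seen earlier in a
multiple interaction model \cite{SvZ}.

Gluons, however, are correlated. FSW inferred this from the rate of double dijet
events. Their approximate formula for local correlations, evaluated with their
inputs, raises $0.26\,\text{fm}^2$ to $0.50\,\text{fm}^2$. The single dijet
analysis was later updated \cite{FSW10}. The narrowest selection we know of adds
a veto on leading baryons; it was calculated for a gluon field which does not
fluctuate \cite{DS}. Jet rates at high multiplicity indicate that fluctuations
matter in rare events \cite{Strikman,ADS}. The fluctuations are now commonly
described by hot spots of random position and strength, fitted to diffractive
$J/\psi$ production \cite{MS,MSSZ}. Blok, Segev and Strikman calculated the
$b$--integrated double dijet rate in this model \cite{BSS}. What such a rate
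implies for transverse distances was recently reexamined in Ref.~\cite{FMY}.

Here we ask how central a multiple dijet trigger can be in such a nucleon. The
obstacle is that one strong pair of hot spots can produce all the dijets, and
this says little about the positions of the other hot spots. We propose to use
the momentum fractions $x$ and $x'$ of the dijets to eliminate such events. One
pair of hot spots gives a rate of the form $p(x)p'(x')$, which is a matrix of
rank one. A determinant of order $N$ thus vanishes unless $N$ hot spots of each
proton take part. This leads to triggers whose $b$--distributions can be
calculated exactly and do not depend on the size of the strength fluctuations.

In Section~\ref{sec_model} we state our assumptions. In
Section~\ref{sec_counting} we solve the ordinary $N$--dijet trigger and bound its
centrality for all $N$. Section~\ref{sec_det} introduces the determinant trigger,
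and Section~\ref{sec_diff} a trigger which needs half as many dijets.
Section~\ref{sec_final} deals with final state averages and the statistical cost.
Section~\ref{sec_conclusions} contains our conclusions.

\section{Transverse distribution of gluons in a fluctuating nucleon}
\label{sec_model}
We write the gluon density of one configuration of the proton, divided by the
usual gluon distribution, as a sum over $n\geq 2$ hot spots,
\be
T(x,\bm\rho)=\sum_{i=1}^n p_i(x)\,g_i(\bm\rho),\qquad
\int d^2\rho\; g_i=\frac1n .
\label{T}
\ee
The profiles $g_i\geq0$ may have any joint distribution. We call them the
geometry. The spectra $p_i(x)\geq0$ are independent of the geometry and of each
other. They have a common law with finite moments and $\av{p_i(x)}=1$. Primes
refer to the second proton, which is an independent copy of the first.
The overlap of the two configurations is
\bea
O(x,x';\bm b)&=&\sum_{i,j}p_i(x)\,H_{ij}(\bm b)\,p'_j(x'),
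\label{O}\\
H_{ij}(\bm b)&=&\int d^2\rho\; g_i(\bm\rho)\,g'_j(\bm\rho-\bm b).
\eea
For given configurations, dijets are produced independently at the rate
$\sigma(x,x')\,O\,dx\,dx'$, where $\sigma(x,x')$ is the inclusive differential
cross section. This is the parton model of multiple scattering used in
Refs.~\cite{FSW,BSS}. The variables $x,x'$ range over a fixed acceptance
interval.

An $N$--dijet trigger is specified by a function $v(X,X')$ of
$X=(x_1,\dots,x_N)$ and $X'=(x'_1,\dots,x'_N)$. An event receives the weight
\be
w=\sum\frac{v(X,X')}{\prod_l\sigma(x_l,x'_l)},
\ee
summed over ordered $N$--tuples of distinct dijets. At fixed configurations
its mean is
\be
\overline w=\int dX\,dX'\,v(X,X')\prod_{l=1}^N O(x_l,x'_l;\bm b).
\label{wbar}
\ee
The $b$--distribution of the trigger is the configuration average
$W(\bm b)=\av{\overline w}$, normalized to unit integral. For $N=1$ it is the
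distribution $P_2=\sum_{ij}\av{H_{ij}}$ of Ref.~\cite{FSW}.

Inserting Eq.~(\ref{O}) assigns dijet $l$ to hot spots $i_l$ and $j_l$. The
indices $i_l$ define a partition $\pi$ of $\{1,\dots,N\}$, whose blocks are the
sets of dijets sharing a hot spot. The $j_l$ define $\pi'$. Then
\bea
W(\bm b)&=&\sum_{\{i_l,j_l\}}\Big\langle\prod_l H_{i_lj_l}\Big\rangle
\nonumber\\
&\times&\int dX\,dX'\;v\;M_\pi(X)\,M_{\pi'}(X'),
\label{master}\\
M_\pi(X)&=&\prod_{\beta\in\pi}\Big\langle\prod_{l\in\beta}p(x_l)\Big\rangle .
\eea

For explicit results we use the Gaussian geometry of Refs.~\cite{MSSZ,BSS}.
With $G_B(\bm\rho)=e^{-\rho^2/2B}/(2\pi B)$ it reads
\be
g_i=\frac1n\,G_{B_q}(\bm\rho-\bm a_i),\qquad
\bm a_i=\bm z_i-\frac1n\sum_j\bm z_j ,
\label{gauss}
\ee
where the $\bm z_i$ are drawn independently from $G_{B_p}$. The fits use data at
a single value of $x$. There $p_i$ is a log--normal variable $s_i$, with
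$\av{s^d}=\kappa^{d(d-1)/2}$ and $\kappa=e^{\sigma_s^2}$. For $n=3$ they give
\bea
&&B_p=4.45\,\text{GeV}^{-2},\qquad B_q=0.346\,\text{GeV}^{-2},\nonumber\\
&&\sigma_s=0.563\qquad(\kappa=1.373).
\label{fit}
\eea
A second set has $n=7$, $B_p=4.02\,\text{GeV}^{-2}$,
$B_q=0.474\,\text{GeV}^{-2}$ and $\sigma_s=0.833$. As in Ref.~\cite{BSS}, we
apply these parameters to the leading--twist gluon density.

Over a range of $x$ the log--normal model becomes $p_i(x)=s_i\,\phi_i(x)$,
with an independent shape factor $\phi_i$. In Section~\ref{sec_counting} we
assume that $\phi$ is positively correlated, in the sense that splitting
$\av{\prod\phi(x_l)}$ into factors does not increase it. This holds for
$\phi=1$, for Gaussian $\ln\phi$ with non--negative covariance, and for $\phi$
constant in bins with independent values. It gives
\be
M_\pi\;\leq\;\kappa^{-\nu(\pi)}\,M_{\hat1},
\label{assoc}
\ee
where $\hat1$ is the partition with one block and $\nu(\pi)$ is the number of
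pairs of dijets separated by $\pi$.

\section{Impact parameter distribution for a trigger on the number of dijets}
\label{sec_counting}
We first consider $v\geq0$. These ``counting triggers'' include all inclusive
$N$--dijet samples with arbitrary kinematic cuts.

In the Gaussian geometry
$H_{ij}=n^{-2}G_{2B_q}(\bm a_i-\bm a'_j-\bm b)$. Hence
$n^{2N}\av{\prod H_{i_lj_l}}$ is the joint density, at $(\bm b,\dots,\bm b)$, of
the vectors $\bm a_{i_l}-\bm a'_{j_l}+\bm\xi_l$, with the $\bm\xi_l$ drawn
independently from $G_{2B_q}$. Each Cartesian component has the $N\times N$
covariance matrix
\be
\Sigma=B_p\Big(\Pi+\Pi'-\frac2n\,\bm 1\bm 1^T\Big)+2B_q\,I .
\label{Sigma}
\ee
Here $\bm 1=(1,\dots,1)^T$, and $\Pi_{lm}$ is $1$ if $l$ and $m$ share a block of
$\pi$ and $0$ otherwise. The density equals $(2\pi)^{1-N}G_R(\bm b)/U$, with
\be
R=\frac{1}{\bm 1^T\Sigma^{-1}\bm 1}
=\min_{\sum\theta_l=1}\theta^T\Sigma\,\theta,\qquad
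U=\frac{\det\Sigma}{R}.
\label{RU}
\ee
Let $\pi,\pi'$ have $k,k'$ blocks, and put $(n)_k=n(n-1)\cdots(n-k+1)$. At
fixed kinematics we obtain
\be
P_{2N}(b)\;\propto\;\sum_{\pi,\pi'}
\frac{(n)_k(n)_{k'}M_\pi M_{\pi'}}{U(\pi,\pi')}\;G_{R(\pi,\pi')}(\bm b).
\label{P2N}
\ee
Each term has $\av{b^2}=2R$. By Eq.~(\ref{RU}), $R$ is at most the single dijet
value $\Sigma_{11}$. Since $\theta^T\Pi\theta\geq1/k$ and
$\theta^T\theta\geq1/N$, we also have
\be
R\;\geq\;B_p\Big(\frac1k+\frac1{k'}-\frac2n\Big)+\frac{2B_q}{N},
\label{Rlow}
\ee
with equality for $k=k'=1$ and for $k=k'=N$.

For $N=2$ and $\phi=1$ there are three Gaussians, with
$R=(c-2/n)B_p+B_q$ and $c=2,\frac32,1$. Their weights are
\be
\frac{\kappa^2}{B_q},\qquad\frac{4(n-1)\kappa}{B_p+2B_q},\qquad
\frac{(n-1)^2}{B_p+B_q}.
\label{three}
\ee
The sum is $8\pi n^2/\sigma_{\text{eff}}$, in agreement with Ref.~\cite{BSS}.
For the parameters (\ref{fit}) the three fractions are $0.65$, $0.25$ and
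$0.10$, and $\av{b^2}=0.41\,\text{fm}^2$.

We now bound the sum for all $N$. The quantity $U/N$ is the determinant of
$\Sigma$ restricted to the subspace orthogonal to $\bm1$. The matrix
$\Sigma(\pi,\pi')$ is the mean of $\Sigma(\pi,\pi)$ and $\Sigma(\pi',\pi')$.
Concavity of $\ln\det$ therefore gives
\be
U(\pi,\pi')^2\geq U(\pi,\pi)\,U(\pi',\pi').
\ee
The term $\bm1\bm1^T$ does not affect $U$, and without it $\Sigma(\pi,\pi)$ is
block diagonal. For block sizes $d_r$ and $\epsilon=B_q/B_p$ this gives
\be
u_\pi\equiv\frac{U(\pi,\pi)}{U(\hat1,\hat1)}
=\sum_r\frac{d_r}{N}\prod_{r'\neq r}\Big(1+\frac{d_{r'}}{\epsilon}\Big),
\label{upi}
\ee
so that $u_\pi\geq(1+1/\epsilon)^{k-1}$. Let $Z_{kk'}$ be the total weight in
Eq.~(\ref{P2N}) of the terms with given $k,k'$, normalized to $Z_{11}=1$. With
Eq.~(\ref{assoc}) we find
\be
Z_{kk'}\leq\tau_k\tau_{k'},\qquad
\tau_k=\frac{(n)_k}{n}\sum_{\pi:\;k\ \text{blocks}}
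\frac{\kappa^{-\nu(\pi)}}{\sqrt{u_\pi}} .
\label{tau}
\ee
If $j$ dijets lie outside the most populated hot spot, then
$\nu\geq j(N-j)\geq jN/n$. For a given choice of that hot spot there are at
most $\binom Nj(n-1)^j$ such assignments. Thus
\be
\tau\equiv\sum_{k\geq2}\tau_k\leq\sqrt\epsilon\,
\Big\{\big[1+(n-1)\kappa^{-N/n}\big]^N-1\Big\}.
\ee
A fraction of at least $(1+\tau)^{-2}$ of the sample comes from a single pair of
hot spots. For $\kappa>1$ the bound on $\tau$ vanishes as $N\to\infty$, and so
\be
\lim_{N\to\infty}\av{b^2}=4B_p\,(1-1/n).
\label{limit}
\ee
This is only $4B_q$ below the single dijet value. The bound also vanishes
uniformly in $N$ as $\epsilon\to0$. For small hot spots, counting dijets thus
gains nothing at any $N$.

For the parameters (\ref{fit}) we can give a numerical floor. Let $S_k(N)$ be
$\tau_k$ without the factor $u_\pi^{-1/2}$. Then
\be
S_2(N)=\sum_{d=1}^{N-1}\binom Nd\,\kappa^{-d(N-d)} .
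\ee
For $N=2,\dots,11$ its values, rounded upward, are $1.46$, $3.19$, $4.78$,
$5.81$, $5.99$, $5.42$, $4.40$, $3.29$, $2.33$, $1.62$. For $1\leq d\leq N/2$
one has $d(N-d)\geq N/2+d(N/2-1)$. Hence
\be
S_2(N)\leq2\kappa^{-N/2}\exp\big(N\kappa^{1-N/2}\big)<3.5
\quad(N\geq12),
\ee
because the middle expression decreases in this range. Splitting off one block
at a time gives
\be
S_3(N)\leq\tfrac16\,S_2(N)\max_d\,[S_2(d)+S_2(N-d)],
\ee
with $S_2(1)=0$. This is below $7.2$ for all $N$, and below $2.6$ for $N\leq4$.
For $N\geq5$, Eq.~(\ref{upi}) gives $u_\pi\geq1+8/(5\epsilon)>21.5$ for two
blocks and $u_\pi\geq1+14/(5\epsilon)+9/(5\epsilon^2)>334$ for three. For
$N\leq4$ we use $u_\pi\geq13.8^{k-1}$. In all cases $\tau_2<1.3$ and
$\tau_3<0.4$.

Now put $f_{kk'}=1/k+1/k'-2/3-0.53$. It is positive if $k=1$ or $k'=1$, and
negative otherwise. Keeping only $Z_{11}$ among the positive terms,
\bea
\sum Z_{kk'}f_{kk'}&\geq&0.803-0.197\,\tau_2^2\nonumber\\
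&&{}-0.727\,\tau_2\tau_3-0.53\,\tau_3^2\;>\;0 .
\eea
With Eq.~(\ref{Rlow}) this proves
\be
\av{b^2}\;>\;1.06\,B_p\;>\;0.18\,\text{fm}^2 .
\label{floor}
\ee
The bound holds at every kinematic point. It therefore holds for every $N$,
every $v\geq0$, and every mixture of such samples. We do not claim that it is
attained.

\section{Impact parameter distribution for a determinant trigger}
\label{sec_det}
To pass below Eq.~(\ref{floor}) we let $v$ change sign. Choose $N\leq n$ bounded
functions $e_\alpha(x)$. For $2N$ dijets take $v=u(X)\,u(X')$, with
\be
u(X)=\frac1{N!}\;\det[e_\alpha(x_l)]\;\det[e_\alpha(x_{N+l})]
\label{udet}
\ee
and $\alpha,l=1,\dots,N$. Define
\be
\Lambda_{\alpha\beta}(\bm b)=\int dx\,dx'\;
e_\alpha(x)\,e_\beta(x')\,O(x,x';\bm b).
\ee
On expanding the determinants, each group of $N$ dijets contributes
$N!\det\Lambda$ to Eq.~(\ref{wbar}). Therefore
\be
\overline w=(\det\Lambda)^2\;\geq\;0 .
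\label{det2}
\ee
Single events can have negative weight, but no pair of gluon configurations does.

We have $\Lambda=AHA'^T$, where $A_{\alpha i}=\int dx\,e_\alpha p_i$. The
Cauchy--Binet formula gives
\be
\det\Lambda=\sum_{I,J}\det A_I\;\det H_{IJ}\;\det A'_J ,
\label{CB}
\ee
where $I$ and $J$ are sets of $N$ distinct hot spots. Now choose
$\int dx\,e_\alpha=0$. The columns of $A$ are then independent with zero mean.
If $I\neq\tilde I$, the product $\det A_I\det A_{\tilde I}$ is linear in some
column, and its average vanishes. For $I=\tilde I$, expansion in permutations
gives the standard identity for the generalized variance,
\be
\av{(\det A_I)^2}=N!\,\det V,\qquad
V_{\alpha\beta}=\av{A_{\alpha1}A_{\beta1}} .
\ee
For any geometry we thus obtain
\be
W(\bm b)=(N!\,\det V)^2\sum_{I,J}\big\langle(\det H_{IJ})^2\big\rangle .
\label{Wdet}
\ee
The law of the spectra enters only the normalization. We need $\det V\neq0$,
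\textit{i.e.}, the shape of the spectrum must have at least $N$ linearly
independent modes of fluctuation.

For Gaussian hot spots the remaining average can be done exactly. We use
\be
G_{2B_q}(\bm a-\bm a'-\bm c)=G_{2B_q}(\bm a-\bm a')\,
e^{\frac{(\bm a-\bm a')\cdot\bm c}{2B_q}-\frac{c^2}{4B_q}} .
\label{rows}
\ee
Let $\bm a_I$ and $\bm a'_J$ be the centroids of the two sets. Apply
Eq.~(\ref{rows}) with $\bm a=\bm a_i-\bm a_I$, $\bm a'=\bm a'_j-\bm a'_J$ and
$\bm c=\bm b-\bm a_I+\bm a'_J$. The exponentials linear in $\bm c$ multiply
whole rows and columns, and their product is unity. Hence
\be
\det H_{IJ}=\Delta\;
\exp\Big[-\frac{N\,|\bm b-\bm a_I+\bm a'_J|^2}{4B_q}\Big],
\label{com}
\ee
where $\Delta$ depends only on the positions relative to the centroids. This is
the usual separation of the center of mass in a determinant of heat kernels of
the Karlin--McGregor type \cite{KM}. The function $\Delta$ is not identically
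zero, since it is a Gram determinant when the two sets coincide.

In the geometry (\ref{gauss}), $\bm a_I$ is Gaussian with variance
$B_p(1/N-1/n)$ per component. It is uncorrelated with the differences
$\bm a_i-\bm a_I$, $i\in I$, and hence independent of them. Squaring
Eq.~(\ref{com}) and convoluting with the two centroid distributions gives our
main result. \textit{For every law of the spectra with $\det V\neq0$, the
$b$--distribution of the determinant trigger is exactly Gaussian, with}
\be
\av{b^2}=4B_p\Big(\frac1N-\frac1n\Big)+\frac{2B_q}{N}.
\label{main}
\ee

For $N=n$ the proton size drops out, and most of our assumptions are not needed.
Equation~(\ref{CB}) then has one term and both centroids vanish. Thus
\be
\det\Lambda(\bm b)=e^{-nb^2/4B_q}\;\det\Lambda(0)
\label{path}
\ee
for each pair of configurations and any $e_\alpha$. The value $\av{b^2}=2B_q/n$
therefore holds for \textit{any} joint distribution of positions and spectra
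with $\sum\bm a_i=0$, provided $0<\av{[\det\Lambda(0)]^2}<\infty$.

This identity also allows internal structure. Let each hot spot be an
$x$--dependent combination of all $r$ derivatives of $G_{B_q}$ up to some order.
By the Leibniz rule, the exponentials in Eq.~(\ref{rows}) act on these
derivatives as triangular matrices. The determinant of order $nr$ then obeys
Eq.~(\ref{path}) with $n$ replaced by $nr$.

One may ask whether $2N$ dijets are necessary. A weight built from at most $m$
dijets, binned in $x$ and $x'$, has a mean $Q(O)$ which is a polynomial of degree
at most $m$ in the binned matrix $O$. Suppose that $Q$ is not identically zero
and is non--negative on all matrices with positive entries. Suppose also that it
vanishes when fewer than $N\geq2$ pairs of hot spots collide, whatever their
spectra. Then $m\geq2N$.

To see this, let $r$ be the smallest number of positive rank--one matrices $E_i$
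for which $Q(\sum E_i)\neq0$ is possible. It exists because such sums fill an
open set, and $r\geq N$. Consider the polynomial $Q(\sum h_iE_i)$ with all
$h_j>0$ for $j\neq i$. It vanishes at $h_i=0$. It is non--negative for small
$h_i$ of either sign, since the entries of the matrix stay positive. It is
therefore divisible by every $h_i^2$, and $m\geq2r\geq2N$. The determinant
trigger thus uses the fewest dijets possible for a weight with these properties.

Finally, the determinant also defines an ordinary cut, with no weights. Take the
Gaussian geometry and $p_i=s_i\phi_i$, with $\sigma_s>0$ and bounded $\phi_i$.
Divide the acceptance into $n$ bins, and prescale the dijets so that
$\sigma(x,x')$ is constant. The counts $K_{\alpha\beta}$ in the $n^2$ cells are
Poisson variables. Their means are $\Lambda_{\alpha\beta}$, with $e_\alpha$
proportional to the bin indicators. We assume that $\det\Lambda(0)\neq0$ with
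non--zero probability. Let $|K|$ denote the sum of the entries, and accept an
event if
\be
|K|\leq K_0,\qquad|\det K|\geq y_0\equiv K_0^{\,n-1/4}.
\label{cut}
\ee
We show that $\av{b^2}\to0$ as $K_0\to\infty$.

Put $z=nb^2/4B_q$, so that $d^2b\propto dz$. By Eq.~(\ref{path}),
$|\det\Lambda|=e^{-z}SF$. Here $S=\prod s_is'_i$ is log--normal, and $F$ is
bounded and independent of the strengths. Fix $\eta>0$, and let
$P_0=\text{Prob}(SF\geq y_0e^{2\eta})$. The Gaussian tail of $\ln S$ gives
$\ln P_0\sim-\ln^2y_0/(4n\sigma_s^2)$. It also gives, for $h\geq0$,
\be
\text{Prob}(SF\geq y_0e^{2\eta+h})\leq P_0\,e^{-\gamma h},
\label{tail}
\ee
where $\gamma\to\infty$ with $K_0$.

Call an event regular if
$|K_{\alpha\beta}-\Lambda_{\alpha\beta}|\leq K_0^{2/3}$ in every cell. By the
Poisson tail bounds, an irregular event with $|K|\leq K_0$ has probability at
most $C|\Lambda|\exp(-cK_0^{1/3})$, with constants $C,c>0$. Its average,
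integrated with $(1+z)\,dz$, is $o(P_0)$. For regular events with $|K|\leq K_0$,
the difference $\det K-\det\Lambda$ is of order $K_0^{\,n-1/3}=o(y_0)$.
Acceptance then requires $SF\geq y_0e^{z-\eta}$. By Eq.~(\ref{tail}), the region
$z>4\eta$ also contributes $o(P_0)$ to this integral.

For $z<\eta$, a configuration with $SF\geq y_0e^{2\eta}$ and $|\Lambda|\leq K_0/2$
is accepted with probability tending to one. We have
$|\Lambda|\leq CS^{1/n}\chi$, where $\chi=\max s_i\,\max s'_j/S^{1/n}$. The
variable $\chi$ depends only on ratios of strengths, so it is independent of $S$
and $F$. For large $K_0$ the condition on $|\Lambda|$ holds if $\chi$ is below
its median and $S\leq K_0^{\,n-1/8}$. The last inequality fails with probability
$o(P_0)$. The acceptance probability at each $z<\eta$ therefore exceeds $P_0/3$.
Hence $\limsup\av z\leq4\eta$, and $\eta$ was arbitrary.

The cut (\ref{cut}) escapes Eq.~(\ref{floor}) because it tests all dijets of the
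event together. It shows that hot spots set no lower limit on $b$ in principle.
The limit $K_0\to\infty$ ignores energy conservation, and we do not propose it
as an experimental selection.

\section{Centrality trigger with half as many dijets}
\label{sec_diff}
If something is known about the fluctuations, $N$ dijets suffice. In small--$x$
evolution the logarithm of the saturation scale is expected to diffuse in
$Y=\ln(1/x)$ \cite{IMM}. This motivates the log--normal law, whose effect on
rapidity correlations was studied in Ref.~\cite{BD}. We therefore assume in this
section that $\ln p(Y)$ is Gaussian over the acceptance, with covariance
\be
C(Y,Y')=c_0+c_1(Y+Y')-\tfrac12D\,|Y-Y'|,\quad D>0 .
\label{cov}
\ee
Free diffusion corresponds to $c_1=D/2$, and a constant variance to $c_1=0$. The
trigger will depend only on $D$.

Since $\av p=1$, each block of $\pi$ contributes $\exp\sum_{l<m}C(Y_l,Y_m)$ to
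$M_\pi$. In the region $Y_1\leq\dots\leq Y_N$ this exponent is linear. The
coefficient of the $r$--th member of a block of size $d$ is
\be
c_1(d-1)+\tfrac12D\,(d+1-2r).
\ee
Coefficients of consecutive members differ by exactly $D$. The bound states of
the attractive one--dimensional Bose gas have the same structure \cite{McGuire}.

Let $\hat T_l$ shift $Y_l$ by $\delta>0$, and put $q=e^{D\delta}$. If $l<m$ are
consecutive members of a block, then $(q\hat T_m-\hat T_l)M_\pi=0$. Define
\be
\mathcal D=\prod_{l<m}\big(q\,\hat T_m-\hat T_l\big).
\label{D}
\ee
We apply it at base points with $Y_{l+1}-Y_l\geq(N-1)\delta$, so that no shift
leaves the ordered region. The factors commute. Hence $\mathcal DM_\pi=0$
whenever $\pi$ has a block with two or more members. For the remaining partition
$M_\pi=1$, and $\mathcal DM_\pi=(q-1)^{N(N-1)/2}$.

Define $u$ by $\int dX\,u\,M=\mathcal DM$ for any function $M$. Averaging over a
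range of base points makes $u$ a bounded function. We also symmetrize it in its
arguments. Neither step affects the cancellation. With $v=u(X)u(X')$ and
$N\leq n$, Eq.~(\ref{master}) becomes
\be
W(\bm b)=(q-1)^{N(N-1)}
\sum_{\substack{i_l\ \text{distinct}\\ j_l\ \text{distinct}}}
\Big\langle\prod_lH_{i_lj_l}\Big\rangle .
\label{Wdiff}
\ee
\textit{All terms in which two dijets share a hot spot, in either proton, have
cancelled.} This holds for any geometry. We call this the difference trigger.

If the $g_i$ are independent and identically distributed, Eq.~(\ref{Wdiff}) is
exactly proportional to $P_2(b)^N$, whatever the size and shape of the hot spots.
With the dipole profile of Ref.~\cite{FSW}, the weighted double dijet sample
thus has the uncorrelated value $0.26\,\text{fm}^2$ in the presence of
correlations. In the Gaussian geometry, Eq.~(\ref{Rlow}) with $k=k'=N$ gives a
Gaussian with
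\be
\av{b^2}=4B_p\Big(\frac1N-\frac1n\Big)+\frac{4B_q}{N}.
\label{b2diff}
\ee
This is the narrowest term in Eq.~(\ref{P2N}).

Table~\ref{table} compares the triggers. For the parameters (\ref{fit}),
weighting the double dijet events lowers $\av{b^2}$ by a factor $2.9$. The result
is already below the floor for counting any number of dijets. Three weighted
dijets are a factor $10$ below that floor.

\begin{table}
\begin{tabular}{|l|c|c|c|}
\hline
Trigger & Dijets & $n=3$ & $n=7$\\
\hline
Single dijet & 1 & 0.52 & 0.61\\
Counting, Eq.~(\ref{three}) & 2 & 0.41 & 0.42\\
Counting, Eq.~(\ref{limit}) & $\infty$ & 0.46 & 0.54\\
Counting, Eq.~(\ref{floor}) & any & $>0.18$ & \\
\hline
Difference, Eq.~(\ref{b2diff}) & 2 & 0.14 & 0.26\\
 & 3 & 0.018 & 0.14\\
\hline
Determinant, Eq.~(\ref{main}) & 4 & 0.13 & 0.24\\
 & 6 & 0.009 & 0.13\\
\hline
\end{tabular}
\caption[]{$\av{b^2}$ in $\text{fm}^2$ for the two parameter sets of
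Section~\ref{sec_model}. The second row is for $\phi=1$; positive correlations of
$\phi$ increase it. Without the recentering in Eq.~(\ref{gauss}), every entry
increases by $4B_p/n$.}
\label{table}
\end{table}

\section{Final state averages in the weighted samples}
\label{sec_final}
A centrality trigger is meant for studying the rest of the event. Consider an
observable which, at fixed configurations, is independent of the trigger dijets.
Its weighted average is an average over configurations with weight $\overline w$.
For the determinant trigger this weight is non--negative by Eq.~(\ref{det2}).
The sample then represents a true ensemble of central collisions.

The double dijet difference trigger has a similar property. Choose the origin of
$Y$ so that it reads
\be
\int dX\,u\,M=q\,M(0,L)-M(\delta,L-\delta),\quad L\geq2\delta,
\label{u2}
\ee
for symmetric $M$. Write $\ln p(Y)$ as the linear interpolation between $Y=0$ and
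$L$, plus a remainder $\zeta(Y)$. For $Y'$ outside $(0,L)$, the covariance
(\ref{cov}) is linear in $Y\in[0,L]$. Hence $\zeta$ is independent of the
spectrum outside this window. It has zero mean and
\bea
\av{\zeta(\delta)^2}=\av{\zeta(L-\delta)^2}&=&D\delta\,(1-\delta/L),\nonumber\\
\av{[\zeta(\delta)+\zeta(L-\delta)]^2}&=&2D\delta .
\eea
We average Eq.~(\ref{u2}) over $\zeta$ alone. For two gluons from one hot spot
the result is zero. For gluons from hot spots $i\neq j$ it is
$[p_i(0)p_i(L)p_j(0)p_j(L)]^{1/2}$ times
\be
q\cosh\frac{\lambda L}{2}-q^{1-\delta/L}\cosh\frac{\lambda(L-2\delta)}{2}\;>\;0,
\ee
where $\lambda$ is the difference of the two interpolation slopes. Observables
which depend on the geometry and on the gluon fields outside the window are thus
averaged with a positive weight. This includes the field at very small $x$ which
drives the black--body effects of Ref.~\cite{FSW}.

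The parameter $D$ can be taken from the double dijet data. By
Eq.~(\ref{master}), $1/\sigma_{\text{eff}}$ is a linear function of
$e^{C(Y_1,Y_2)}$ with positive coefficients. At fixed $Y_1+Y_2$, $Y'_1$ and
$Y'_2$, it is a constant plus a multiple of $e^{-D|Y_1-Y_2|/2}$. Three
separations determine $D$, and further ones test Eq.~(\ref{cov}).

The cancellation has a statistical price. The weight (\ref{u2}) combines four
measurements of $r=1/\sigma_{\text{eff}}$, with the gluon pair far ($f$) or near
($c$) in rapidity in each proton:
\be
q^2r_{ff}-q\,r_{fc}-q\,r_{cf}+r_{cc}=(q-1)^2\,r_0 .
\ee
Here $r_0$ is the part with distinct hot spots in both protons. The first term on
the left is the largest. With $\mathcal N$ independent events in each
measurement and $D$ known, the relative error is at most
\be
\frac{2\,r_{ff}}{r_0\,(1-1/q)^2\sqrt{\mathcal N}} .
\ee
Take $r_0/r_{ff}=0.10$ from Eq.~(\ref{three}) and, for illustration,
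$D\delta=0.2$. Then $\mathcal N=4\times10^7$ suffices for a $10\%$ measurement.
The triggers with more dijets will be much more expensive.

\section{Conclusions}
\label{sec_conclusions}
We have extended the dijet centrality trigger of Ref.~\cite{FSW} to any number of
dijets in a nucleon with hot spots. With log--normal strengths, a trigger on many
dijets ends up selecting one strong pair of hot spots. Its $\av{b^2}$ has a floor
which is independent of the number of dijets.

The momentum fractions of the dijets contain the information needed to pass this
floor. The determinant trigger has the exact distribution (\ref{main}) for any
non--degenerate law of the spectra. At full rank its resolution is set by the
size of a hot spot instead of that of the proton. The difference trigger comes
close to this with half as many dijets, and its double dijet version is the
natural first test.

These results are exact within the parton model of Section~\ref{sec_model}. We
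have not included perturbative splitting inside a hot spot \cite{BDFS}, energy
conservation among the dijets, or multijet backgrounds from a single scattering.
The smallest entries in Table~\ref{table} rely on identifying the center of the
proton with the centroid of its hot spots, as the fits do. Most importantly, both
triggers need hot spots whose spectra differ in shape. Fits at a single $x$ do
not test this. The rapidity dependence of $\sigma_{\text{eff}}$ described in
Section~\ref{sec_final} would do so.

\end{document}
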